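\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aa}{\mathbb A}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ho}{\mathrm H}
\newcommand{\tH}{\widetilde{\mathrm H}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\charr}{char}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal constraints on the iterated Floer homology]
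{Optimal constraints on the iterated Hamiltonian Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all relations between the local or filtered Floer homology of a
Hamiltonian and that of its $k$th iterate, over any field, and over the
integers when $k$ is not a prime power. There are exactly two: the
supertrace formula of \c Cineli and Ginzburg and, when $k$ is a power of the
characteristic, a new sharp form of the Smith inequality. We also show that
non-zero local Floer homology can vanish under iteration, which answers a
question of these authors. The lowest dimension in which vanishing occurs is
four for the Lefschetz index, six for the homology over a field, and eight for
the integral homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
This paper determines what the local or filtered Floer homology of a
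Hamiltonian $H$ says about the homology of its iterate $H^{\natural k}$.

Three results of this kind are known. By the persistence theorem of Ginzburg
and G\"urel, \cite{GG}, the local Floer homology $\HF_*(x)$ of an isolated
orbit only shifts in degree under iterations which create no new eigenvalues
equal to $1$. For arbitrary $k$, \c Cineli and Ginzburg, \cite{CG}, proved that
the generator of the $\Z_k$-action on the iterated homology has supertrace equal
to the Euler characteristic of the original homology. Finally, the Smith
inequality says that the total dimension over $\F_p$ does not drop under the
$p$th iteration. It is due to Seidel, \cite{Se}, for $p=2$, to \cite{CG} in the
local case, and to Shelukhin and Zhao, \cite{SZ}, in the filtered case for all
$p$. This theory has since been carried to more general manifolds, \cite{Sh,BX},
and to Lagrangian Floer homology, \cite{BLM}; see \cite{BSWX} for applications.

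Whether there are further constraints has remained unclear. In particular,
\cite[Rmk.\ 1.4]{CG} leaves two questions open. Can an orbit with non-zero
Lefschetz index have an isolated iterate of index zero? Can an orbit with
$\HF_*(x)\neq0$ have an isolated iterate with $\HF_*(x^k)=0$?

We show that the supertrace formula and Smith theory combine into an inequality
stronger than the Smith inequality for every odd $p$. We then prove the converse:
every pair of graded vector spaces allowed by the supertrace formula and this
inequality occurs. Both questions have affirmative answers, and we find exactly
the dimensions in which such orbits exist.

Our examples are compositions of a unitary map of finite order with the flow of an
invariant function, a device familiar from resonant normal forms. It turns any
finite complex with a cyclic group action into a Hamiltonian germ, and so gives
access to the converse of Smith theory. That the Euler characteristic is the only
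constraint on the fixed point sets of cyclic groups of order other than a prime
power is an idea of Oliver and Oliver--Petrie, \cite{Ol,OP}, following
Conner--Floyd, \cite{CF}, and Jones, \cite{Jo}; see also \cite{CWY}. We construct the
complexes we need directly, since we have to control their dimension in some
places and to allow non-trivial actions on homology in others.

\subsection{Main results}
Fix $k\geq2$. The coefficient ring $R$ is $\Z$ or a field. We treat two
settings at once, and for a divisor $d$ of $k$ define $\HF_*(d;R)$ as follows.

\begin{itemize}
\item \emph{Local setting.} Here $x\equiv0$ is a constant orbit of the germ of a
one-periodic Hamiltonian on $\R^{2n}$, the iterate $x^k$ is isolated, and
$\HF_*(d;R)=\HF_*(x^d;R)$. Any orbit can be brought to this form; see
\cite[Rmk.\ 1.5]{CG}.
\item \emph{Filtered setting.} Here $H$ is a one-periodic Hamiltonian on a closed
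symplectically aspherical manifold $M$, the numbers $ka$ and $kb$ are not in the
action spectrum of $H^{\natural k}$, and
$\HF_*(d;R)=\HF_*^{(da,\,db)}(H^{\natural d};R)$. We assume that $\pi_1(M)$ has no
non-trivial elements of order dividing $k$. (Otherwise non-contractible orbits with
contractible iterates would also contribute to the supertrace.)
\end{itemize}

Let $\chi_d$ be the Euler characteristic of $\HF_*(d;R)$; it does not depend on
$R$. In the local setting it is $(-1)^n$ times the Lefschetz index of $x^d$.

\subsubsection{The sharp Smith inequality and its converse}

\begin{Theorem}[Sharp Smith Inequality]
\label{thm:smith}
Let $k=p$ be a prime. In both settings,
\begin{equation}
\label{eq:smith}
\dim\HF_*(p;\F_p)\ \geq\ \dim\HF_*(1;\F_p)+\frac{p-2}{p}\,|\chi_p-\chi_1|.
\end{equation}
\end{Theorem}

The next theorem is the main result of the paper. It shows that nothing can be
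added to \eqref{eq:smith} and the supertrace formula.

\begin{Theorem}[Classification]
\label{thm:pairs}
Let $k\geq2$. Assume that $R$ is a field, or that $R=\Z$ and $k$ is not a prime
power. For finitely generated $\Z$-graded $R$-modules $A$ and $B$, the following
are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $A\cong\HF_*(1;R)$ and $B\cong\HF_*(k;R)$ for some germ in the local setting.
\item The same holds for some $M$, $H$ and $(a,b)$ in the filtered setting.
\item The following two conditions hold.
\begin{itemize}
\item[\rm(T)] There is a graded rational representation $E$ of $\Z_k$ with
$\dim E_i=\rk B_i$ for all $i$, on which the generator has supertrace $\chi(A)$.
\item[\rm(S)] If $k$ is a power of $p=\charr R$, then
\[
\dim B\geq\dim A+\frac{p-2}{p}\,|\chi(B)-\chi(A)|.
\]
\end{itemize}
\end{enumerate}
\end{Theorem}

For instance, any two finitely generated graded abelian groups with the same Euler
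characteristic are $\HF_*(x;\Z)$ and $\HF_*(x^6;\Z)$ for some orbit $x$.

\subsubsection{Vanishing under iteration}
Theorem \ref{thm:pairs} gives no control of the dimension $2n$. For the vanishing
problem we can find the optimal one.

\begin{Theorem}[Vanishing]
\label{thm:vanish}
Let $k\geq2$, and consider orbits $x$ in $\R^{2n}$ with $x^k$ isolated.
\begin{enumerate}[label=\rm(\roman*)]
\item An orbit with $\chi_1\neq0$ and $\chi_k=0$ exists if and only if $2n\geq4$.
\item Let $\F$ be a field such that $k$ is not a power of $\charr\F$. An orbit with
$\HF_*(x;\F)\neq0$ and $\HF_*(x^k;\F)=0$ exists if and only if $2n\geq6$.
\item An orbit with $\HF_*(x;\Z)\neq0$ and $\HF_*(x^k;\Z)=0$ exists if and only if
$2n\geq8$. When $k$ is not a prime power, $\HF_*(x;\Z)$ can be taken free.
\end{enumerate}
In each case the Hamiltonian can be taken real analytic, with all iterates of $x$
isolated.
\end{Theorem}

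The Smith inequality shows that the condition on $\F$ in (ii) is necessary. We can
also list the groups which can disappear, for every $k$.

\begin{Corollary}
\label{cor:die}
Let $A$ be a finitely generated graded abelian group and $k\geq2$. An orbit with
$\HF_*(x;\Z)\cong A$ and $\HF_*(x^k;\Z)=0$ exists if and only if either $k$ is not a
prime power and $\chi(A)=0$, or $k$ is a power of a prime $p$ and $A$ is finite of
order prime to $p$.
\end{Corollary}

\subsubsection{All iterates at once}
A \emph{$G$-complex} is a finite $G$-CW complex with a fixed base point. When $G$ is
cyclic with generator $g$, we set $X_j=\Fix(g^j)$ for any $G$-space $X$. Call a
sequence $A^1,A^2,\ldots$ of finitely generated graded $R$-modules
\emph{realizable} if there is an orbit $x$, with all iterates isolated, such that
each $\HF_*(x^k;R)$ is isomorphic to $A^k$ up to an even shift of degree.

\begin{Theorem}[Sequences]
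\label{thm:seq}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item A sequence is realizable if and only if, for some $N$, there is a
$\Z_N$-complex $X$ with $\tH_*(X_k;R)\cong A^k$ up to an even shift for every $k$.
\item For $R=\Q$, a sequence is realizable if and only if it has the following two
properties. There is $N$ such that $A^k\cong A^{\gcd(k,N)}$ up to an even shift for
all $k$. Each $A^k$ carries a degree-preserving $\Z_k$-action with
$\str(g^d)=\chi(A^d)$ for all $d\mid k$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not obtain explicit conditions in two cases: for integral pairs with $B\neq0$
when $k$ is a prime power, and for entire sequences over $\Z$ or $\F_p$. There
Theorem \ref{thm:seq}(i) and its proof reduce the local problem to one about finite
complexes, but do not solve it.
\end{Remark}

\section{Preliminaries}

\subsection{Conventions and basic definitions}
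We write $\Z_k=\Z/k\Z$ and $\zeta_k=e^{2\pi i/k}$, and denote the generator of a
cyclic group by $g$. The shift is $A[s]_i=A_{i-s}$, an ungraded group is placed in
degree zero, and $\tH_{-1}(\emptyset;R)=R$. The irreducible rational
representations of $\Z_k$ are the fields $\Q(\zeta_e)$, $e\mid k$. The trace of $g$
on $\Q(\zeta_e)$ is the M\"obius function $\mu(e)$.

Let $f$ be a smooth germ on $\R^\nu$ with $f(0)=0$ and an isolated critical point
at $0$. Its local Morse homology is
\begin{equation}
\label{eq:HM}
\HM_*(f)\cong\Ho_*(L\cup\{0\},L),\qquad L=\big(\{f\leq0\}\cap U\big)\setminus\{0\},
\end{equation}
where $U$ is a small ball; see \cite{Ch}. It is also the reduced homology of the
Conley index of $\{0\}$ for the anti-gradient flow. It vanishes outside the degrees
$[0,\nu]$, and $\HM_i(f)\cong\HM^{\nu-i}(-f)$ because the two Morse complexes are dual.

\begin{Lemma}
\label{lem:low}
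If $\nu\leq4$, then $\HM_*(f;\Z)$ is free. If $\nu\leq2$, it is also concentrated
in one degree.
\end{Lemma}

\begin{proof}
Extend $f$ to a proper function on $\R^\nu$ with finitely many critical points and
no other critical point on the zero level. For small $\epsilon>0$, the set
$\{f\leq\epsilon\}$ deformation retracts to $\{f\leq0\}$. Hence, by excision,
\[
\Ho_*(L\cup\{0\},L)\to\Ho_*\big(\{f\leq\epsilon\},\{f\leq0\}\setminus\{0\}\big)
\]
is an isomorphism. When $U\subset\{f\leq\epsilon\}$, it factors through
$\Ho_*(U,L)=\tH_{*-1}(L)$. Thus $\HM_i(f)$ is a direct summand of $\tH_{i-1}(L)$. In
particular, it is free for $i\leq1$, and $\HM_0(f)\neq0$ only at a strict local
minimum.

By duality, the torsion of $\HM_i(f)$ is that of $\HM_{\nu-1-i}(-f)$. So torsion
requires $2\leq i\leq\nu-3$, and therefore $\nu\geq5$. Likewise, $\HM_\nu(f)\neq0$
only at a strict local maximum. At a strict extremum the homology is $\Z$ in one
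degree. Otherwise, for $\nu\leq2$, only degree $1$ remains.
\end{proof}

\subsection{Local Floer homology}
Floer homology is graded by the Conley--Zehnder index $\mu_{\mathrm{CZ}}$,
normalized as in \cite{GG}. Let $\varphi$ be the time-one map. For a
non-degenerate orbit, the sign of $\det(D\varphi-I)$ is
$(-1)^{n-\mu_{\mathrm{CZ}}}$. We use the following standard properties from
\cite{Gi} and \cite[Sect.\ 3]{GG}; with coherent orientations they hold over any $R$.

\begin{enumerate}[label=(L\arabic*)]
\item Local Floer homology is constant in a family of Hamiltonians for which the
orbit is uniformly isolated.
\item Composing the flow with a loop of Hamiltonian germs fixing $0$ shifts the
degree by an even number.
\item Taking the product with a non-degenerate orbit shifts the degree by the index
of that orbit.
\item An isolated critical point, with zero Hessian, of an autonomous Hamiltonian
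$f$ is an isolated orbit for every period, and $\HF_*(x^k)\cong\HM_{*+n}(f)$.
\end{enumerate}

We also use the discrete action $\Aa_k$; see \cite{Ma} and \cite[Sect.\ 1.2]{HHM}. It
is built from generating functions for $\tau$ short pieces of the flow, where we take
$\tau$ large and even. It is a germ on $(\R^{2n})^{k\tau}$, invariant under the cyclic
shift $g$ by $\tau$ places. For $d\mid k$, its restriction to $\Fix(g^d)$ is
$(k/d)\Aa_d$. When $x^k$ is isolated, $0$ is an isolated critical point of $\Aa_k$.
Its nullity is the dimension of $V_k=\ker(D\varphi^k-I)$, and
\begin{equation}
\label{eq:gf}
\HF_*(x^k;R)\cong\HM_{*+nk\tau}(\Aa_k;R).
\end{equation}
This is the comparison of Floer and generating function homology from \cite{Vi},
used also in \cite[Sect.\ 4]{CG}. We need it only as an abstract isomorphism for each
$k$, with no reference to group actions.

\begin{Proposition}
\label{prop:model}
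Assume that $x^k$ is isolated.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a $\Z_k$-complex $X$ such that $\HF_*(x^d;R)\cong\tH_*(X_d;R)$ up to
an even shift, for all $d\mid k$ and all $R$.
\item If $d\mid k$ and $V_d=V_k$, then $\HF_*(x^k;R)\cong\HF_*(x^d;R)$ up to a
shift. The shift is even if $d$ is even or $k$ is odd.
\item If $\dim V_1\leq4$, then $\HF_*(x;\Z)$ is free. If $\dim V_1\leq2$, it is also
concentrated in one degree.
\end{enumerate}
\end{Proposition}

Part (i) is the idea of \cite[Sect.\ 4]{CG}, and part (ii) is the persistence theorem
of \cite{GG,HHM} with arbitrary coefficients.

\begin{proof}
Let $X$ be the equivariant Conley index of $\{0\}$ for $\Aa_k$. It has the equivariant
homotopy type of a finite complex, \cite[Prop.\ 5.6]{Ge}. The fixed point set of $g^d$
in an invariant index pair is an index pair for the restricted flow. So (i) follows
from \eqref{eq:gf}.

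By the equivariant splitting lemma, $\Aa_k=f\oplus Q$, where $f$ is a function on the
kernel of the Hessian and $Q$ is an invariant non-degenerate quadratic form. Thus
$\HM_*(\Aa_k)$ is $\HM_*(f)$ shifted by the dimension of the negative space $E^-$ of
$Q$. For $k=1$ this and Lemma \ref{lem:low} give (iii). If $V_d=V_k$, then $g^d$ acts
trivially on the kernel, and the restriction of $\Aa_k$ to $\Fix(g^d)$ splits with the
same $f$. The shift in (ii) is then congruent mod $2$ to the codimension of
$\Fix(g^d)$ in $E^-$. This codimension is even when $g^d$ preserves the orientation of
$E^-$, which holds if $d$ is even or $k$ is odd.
\end{proof}

\section{Constraints -- Proof of Theorem \ref{thm:smith}}
\label{sec:constraints}

In both settings $\Z_k$ acts on $\HF_*(k;R)$, compatibly with the monomorphism
$\HF_i(k;\Z)\otimes R\to\HF_i(k;R)$, and
\begin{align}
\str\big(g\text{ on }\HF_*(k;\Q)\big)&=\chi_1, \label{eq:str}\\
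\dim\HF_*(p;\F_p)^{\Z_p}&\geq\dim\HF_*(1;\F_p)\quad\text{when }k=p. \label{eq:inv}
\end{align}
In the filtered setting the action is induced by the time shift, which is defined on
integral chains, \cite[Sect.\ 3.1]{CG}. Then \eqref{eq:str} is \cite[Thm.\ 1.1]{CG}, and
\eqref{eq:inv} is inequality (2) of \cite{SZ}. (The latter is stated for cohomology. A
representation of a cyclic group and its dual have invariant subspaces of equal
dimension.)

In the local setting we use the action on the complex $X$ of Proposition
\ref{prop:model}. Then \eqref{eq:str} is the Lefschetz formula and \eqref{eq:inv} is the
classical Borel--Swan inequality. Indeed, in high degree the reduced equivariant
cohomology of $X$ has dimension $\dim\tH_*(X_1;\F_p)$. The Borel spectral sequence bounds
this by the number of Jordan blocks of $g$; see \cite[Ch.\ VII]{Br}.

The gain over \eqref{eq:inv} comes from the integral lattice, which forces long Jordan
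blocks mod $p$. For a related use of lattices in classical Smith theory, see \cite{BNS}.

\begin{proof}[Proof of Theorem \ref{thm:smith}]
Let $m_i$ be the multiplicity of $\Q(\zeta_p)$ in $\HF_i(p;\Q)$. This representation has
dimension $p-1$ and trace $-1$, so \eqref{eq:str} gives
\begin{equation}
\label{eq:mult}
\chi_p-\chi_1=p\sum(-1)^im_i.
\end{equation}
Let $L_i$ be the quotient of $\HF_i(p;\Z)$ by the preimage of the invariant subspace of
$\HF_i(p;\Q)$. This is a lattice of rank $(p-1)m_i$ on which $g$ has characteristic
polynomial $(1+t+\dots+t^{p-1})^{m_i}$. Hence the cokernel of $g-1$ on $L_i$ has order
$p^{m_i}$. Its cokernel on $L_i/pL_i$ therefore has dimension at most $m_i$, and its rank
there is at least $(p-2)m_i$.

Now $L_i/pL_i$ is an equivariant quotient of the subspace $\HF_i(p;\Z)\otimes\F_p$ of
$\HF_i(p;\F_p)$. The rank of an operator cannot increase on passing to a subquotient. Thus
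\[
\dim\HF_*(p;\F_p)-\dim\HF_*(p;\F_p)^{\Z_p}=\rk(g-1)\geq(p-2)\sum m_i .
\]
Together with \eqref{eq:inv} and \eqref{eq:mult}, this is \eqref{eq:smith}.
\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(c)} and {\rm(b)$\Rightarrow$(c)} in Theorem
\ref{thm:pairs}]
By the universal coefficient theorem, the ranks of the $B_i$ are the dimensions of the
graded space $E=\HF_*(k;\Q)\oplus T\oplus T[1]$ for some graded $\Q$-vector space $T$.
Let $\Z_k$ act trivially on $T$. Then (T) follows from \eqref{eq:str}. For (S), let
$k=p^r$, apply \eqref{eq:smith} to $H^{\natural p^j}$ for $0\leq j<r$, add the results, and
use the triangle inequality.
\end{proof}

\section{From complexes to Hamiltonian germs}

Let $g\in\mathrm U(n)$ have finite order and let $S\subset\C^n$ be the unit sphere. Write
$2n_j-1$ for the dimension of the sphere $S_j$.

\begin{Proposition}
\label{prop:germ}
Let $K\subset S$ be a compact invariant semialgebraic set with
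$\emptyset\neq K_1\neq S_1$. There is a smooth one-periodic Hamiltonian germ on $\C^n$ such
that all iterates of $x\equiv0$ are isolated and, for all $j\geq1$ and all $R$,
\begin{equation}
\label{eq:smooth}
\HF_{i+s_j}(x^j;R)\cong\tH_i(K_j;R),\qquad s_j\equiv n+1\pmod 2.
\end{equation}
There is also a real analytic germ, with all iterates isolated, for which instead
\begin{equation}
\label{eq:analytic}
\HF_{i+s_j}(x^j;R)\cong\tH_i(K_j;R)\oplus\tH^{2n_j-2-i}(K_j;R).
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: a function on the sphere.}
The set $K$ is the zero set of a semialgebraic $C^1$-function $\rho$ on $S$,
\cite[4.22]{DM}. After squaring and averaging, $\rho$ is non-negative and invariant. For
small $\epsilon>0$ it has no critical values in $(0,2\epsilon]$, and each inclusion
$K_j\subset\{\rho\leq\epsilon\}\cap S_j$ is a homotopy equivalence; see \cite{Du}. (There
are only finitely many different $S_j$.) Let $h$ be a smooth invariant function $C^1$-close
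to $\rho-\epsilon$. Then $0$ is a regular value of $h$. Since $\nabla h$ is tangent to
$S_j$, it is also a regular value of $h|_{S_j}$. An invariant gradient-like vector field
deformation retracts $\{\rho\leq2\epsilon\}$ to both $\{\rho\leq\epsilon\}$ and
$\{h\leq0\}$. Therefore $\{h\leq0\}\cap S_j\simeq K_j$.

\emph{Step 2: a critical point.}
Set $f(r\theta)=\sigma(r)h(\theta)$ for $\theta\in S$, where $\sigma(r)=e^{-1/r^2}$. This is
a smooth invariant function with zero Hessian at $0$. At a critical point with $r>0$ we would
have $h=0$ and $dh=0$. So $0$ is the only critical point of $f$, and of its restriction to
$\Fix(g^j)$. The set $\{f\leq0\}$ is the cone over $\{h\leq0\}$, and \eqref{eq:HM} gives
\begin{equation}
\label{eq:cone}
\HM_*\big(f|_{\Fix(g^j)}\big)\cong\tH_{*-1}\big(\{h\leq0\}\cap S_j\big).
\end{equation}

\emph{Step 3: the Hamiltonian.}
Choose a one-parameter subgroup $u^t\subset\mathrm U(n)$ with $u^1=g$, and let $Q$ be its
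quadratic Hamiltonian. Set $H_t=Q+f\circ u^{-t}$. This Hamiltonian is one-periodic since $f$
is invariant, and its flow is $u^t\circ\varphi_f^t$.

Fix $j$ and split $\C^n=V'\oplus V''$ orthogonally, with $V'=\Fix(g^j)$. Both summands are
invariant under $u^t$. Deform $H$ by replacing $f$ with the invariant functions
$f_s(v,w)=f(v,sw)$, $s\in[0,1]$. We claim that $0$ is a uniformly isolated fixed point of the
time-$j$ maps $g^j\varphi^j_{f_s}$.

The map $\varphi^j_{f_s}$ commutes with $g^j$ and so preserves $V'$. Near $0$ it is
$C^1$-close to the identity, uniformly in $s$. Hence its $V''$-component is $w+\delta$ with
$|\delta|\leq\eta|w|$, where $\eta$ is as small as we wish. At a fixed point,
$(g^{-j}-1)w=\delta$. Since $g^{-j}-1$ is invertible on $V''$, this forces $w=0$. Then $v$ is a
$j$-periodic point of the flow of $f|_{V'}$, and $v=0$ by (L4). This proves the claim, and in
particular $x^j$ is isolated.

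By (L1) we may compute at $s=0$, where the flow is a product. On $V''$ it is a non-degenerate
unitary path, whose index has the parity of $n-n_j$. On $V'$ it is the flow of $f|_{V'}$
composed with the loop $u^t$, $t\in[0,j]$. By (L2)--(L4), $\HF_*(x^j)$ is $\HM_*(f|_{V'})$
shifted by a number of the parity of $n$. With \eqref{eq:cone}, this gives \eqref{eq:smooth}.

\emph{Step 4: an analytic version.}
We replace $h$ by an odd function. For small $\epsilon$, the function $h$ changes sign on the
connected sphere $S_1$, so it vanishes at some $\theta_0\in S_1$. Let $\ell$ be the invariant
real linear function with $\ell(\theta_0)=0$ and $d\ell=dh$ on $T_{\theta_0}S$. After a
$C^1$-small invariant change, $h=\ell$ near $\theta_0$. Let $\psi$ be the conformal map of $S$
given by a strong contraction in the stereographic chart centered at $\theta_0$. It commutes with
$g$, and $\ell\circ\psi=c\,\ell$ for a smooth invariant function $c>0$. Replacing $h$ with
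$(h\circ\psi)/c$, we get $h=\ell$ near the closed hemisphere $D$ centered at $\theta_0$. Set
\[
h'(\theta)=h(\theta)-h(-\theta)-\ell(\theta).
\]
This function is odd and invariant, and it equals $h$ near $-D$. So $0$ is a regular value of $h'$.

Now work inside $S_j$. The sets $\{h\leq0\}\cap(-D)$ and $\{h\geq0\}\cap(-D)$ are deformation
retracts of $\{h\leq0\}$ and $\{h\geq0\}$. The set $\{h'\leq0\}$ is the union of the first of
them and the antipodal image of the second. These two pieces meet along the disk
$\{\ell\leq0\}\cap\partial D$. By the Mayer--Vietoris sequence and Alexander duality,
$\tH_i(\{h'\leq0\}\cap S_j)$ is the right-hand side of \eqref{eq:analytic}.

Finally, approximate $h'$ in $C^1$ by a polynomial, average it over the group, and take its odd
part. Multiplying its homogeneous components by powers of $|z|^2$, we obtain an invariant
homogeneous polynomial $f$ of some degree $m\geq3$ with the same restriction to $S$. Steps 2 and 3
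apply to $f$, with $\sigma(r)=r^m$, and $H$ is now real analytic.
\end{proof}

\begin{Corollary}
\label{cor:germ}
For every $\Z_N$-complex $X$ there is an orbit $x$, with all iterates isolated, such that
$\HF_*(x^j;R)\cong\tH_*(X_j;R)$ up to an even shift, for all $j$ and $R$.
\end{Corollary}

\begin{proof}
Up to equivariant homotopy equivalence, $X$ is a finite simplicial complex with a simplicial
action. Realize it in the complex permutation representation on its vertices, add a trivial
summand if necessary to make $n$ odd, and project radially to $S$. Then use \eqref{eq:smooth}.
\end{proof}

\section{Vanishing -- Proof of Theorem \ref{thm:vanish}}

\subsection{Three complexes}
\label{sec:three}
Let $p$ be a prime.

\emph{The graph $\Gamma_p$.} Let $g=\diag(1,\zeta_p)$ act on $\R\times\C$. Let $\Gamma_p$ consist
of the points $(t,0)$, $t=1,\ldots,p+1$, and the $p$ arcs
\[
\big\{\big(t,(t-1)(2-t)\zeta\big):1\leq t\leq2\big\},\qquad\zeta^p=1.
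\]
The reduced Euler characteristic of $\Gamma_p$ is $0$, and that of its fixed point set is $p$.

\emph{The pseudo-projective plane $P_p$.} Let $g=\diag(1,\zeta_p)$ act on $\C^2$, and set
\[
P_p=\big\{\big(z^p,(1-|z|^2)z\big):|z|\leq1\big\}.
\]
This is a disk attached to a circle by a map of degree $p$, so $\tH_*(P_p;\Z)=\Z_p[1]$. The fixed
point set is the disjoint union of the circle and the center of the disk.

\emph{The acyclic complex $K_{p,q}$.} This is a variant of the classical examples in \cite{CF} and
\cite[Ch.\ I]{Br}. Let $q\geq2$ be prime to $p$, and let $g=\diag(1,\zeta_p,\zeta_q)$ act on $\C^3$.
Let $K_{p,q}$ be the image of the three-ball
\[
\big\{(z,a,b)\in\C\times\R^2:\ a,b\geq0,\ |z|^2+a+b=1\big\}
\]
under the map $(z,a,b)\mapsto(z^{pq},az^q,bz^p)$. The image is invariant, since $g$ is induced by
$z\mapsto\zeta_{pq}z$.

The boundary of the ball consists of the disks $\{b=0\}$ and $\{a=0\}$. The map divides the first
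disk by the rotations of order $q$, the second by the rotations of order $p$, and their common
circle by the rotations of order $pq$. Apart from this, it only collapses the arc $\{z=0\}$, which
does not affect the homotopy type. So the two disks are attached to the circle with degrees $p$ and
$q$, and the ball covers them with degrees $q$ and $-p$. The reduced cellular chain complex, in
degrees $3,2,1$, is
\[
\Z\xrightarrow{\ (q,\,-p)\ }\Z^2\xrightarrow{\ (y_1,y_2)\mapsto py_1+qy_2\ }\Z .
\]
It is exact, so $K_{p,q}$ is acyclic over $\Z$. The fixed point set of $g$ is the image of
$\{a=b=0\}\cup\{z=0\}$, again a circle and a point. The map $g^q$ has order $p$. Its fixed point set
is the image of $\{a=0\}$, a Moore space with reduced homology $\Z_q[1]$.

\subsection{Existence}
Embed $\R\times\C^{n-1}$ in $S\subset\C^n$ by $(t,w)\mapsto(1+it,w)/|(1+it,w)|$, with $g$ acting
trivially on the first coordinate. Then $\Gamma_p$, $P_p$ and $K_{p,q}$ satisfy the hypotheses of
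Proposition \ref{prop:germ} with $n=2$, $3$ and $4$ respectively. We apply \eqref{eq:analytic}. Its
right-hand side vanishes for all $i$ exactly when $K_j$ is $R$-acyclic, and its Euler characteristic
is twice the reduced Euler characteristic of $K_j$.

For (i), use $\Gamma_p$ with $p\mid k$. For (ii), use $P_p$ with $p\mid k$ and $p\neq\charr\F$. For
(iii), use $K_{p,q}$ with $p\mid k$ and with $g^q$ as the generator. If $k$ is not a prime power, use
instead $K_{p,q}$ with the generator $g$, where $p$ and $q$ are distinct primes dividing $k$. In this
case $\HF_*(x;\Z)$ is free of rank four. Products with irrational rotations of $\R^2$ give examples in
all higher dimensions.

\subsection{Non-existence in lower dimensions}
By Proposition \ref{prop:model}(ii) we may assume that $V_1\neq V_k$. The generalized eigenspace of
$D\varphi$ for the eigenvalue $1$ is then a proper symplectic subspace. Let $2c\geq2$ be its
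codimension, so that $\dim V_1\leq2n-2c$.

Suppose first that $c=1$. The two remaining eigenvalues are roots of unity of some order $m>1$
dividing $k$. Pick a prime $p\mid m$. Then $V_{m/p}=V_1$ and $V_m=V_k$. By Proposition
\ref{prop:model}(ii), together with \eqref{eq:smith} and \eqref{eq:mult} for the orbit $x^{m/p}$,
\begin{equation}
\label{eq:c1}
\dim\HF_*(x^k;\F_p)\geq\dim\HF_*(x;\F_p),\qquad\chi_k\equiv\pm\chi_1\pmod p.
\end{equation}

(i) If $2n=2$, then $c=1$ and $x$ is non-degenerate. So $\chi_1=\pm1$, and $\chi_k\neq0$ by
\eqref{eq:c1}.

(ii) If $2n\leq4$, then $\dim V_1\leq2$. By Proposition \ref{prop:model}(iii), non-vanishing of
$\HF_*(x)$ with any coefficients implies $\chi_1\neq0$. Then $\HF_*(x^k;\Q)\neq0$ by \eqref{eq:str},
and hence $\HF_*(x^k;R)\neq0$ for every $R$.

(iii) Let $2n\leq6$ and $\HF_*(x;\Z)\neq0$. If $\dim V_1\leq2$, the argument for (ii) applies.
Otherwise $\dim V_1$ is $3$ or $4$, and $c=1$. By Proposition \ref{prop:model}(iii), $\HF_*(x;\Z)$ is
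free, so $\HF_*(x;\F_p)\neq0$. By \eqref{eq:c1}, $\HF_*(x^k;\F_p)\neq0$, and hence
$\HF_*(x^k;\Z)\neq0$. \qed

\section{Realization -- Proofs of Theorems \ref{thm:pairs} and \ref{thm:seq}}

\subsection{Representable pairs}
Let $G=\Z_k$. In this subsection and the next two, $A$, $B$ and $C$ are finitely generated graded
abelian groups. When $R$ is a field we take them free, replacing each vector space by the free group of
the same rank. For $A$ concentrated in degrees at least $2$, let $\MM(A)$ be the wedge of simply
connected Moore spaces with reduced homology $A$.

Call a pair $(A;B)$ \emph{representable} if there are a $G$-complex $X$ and integers
$s\equiv s'\pmod2$ with
\[
X^G\simeq\MM(A[s]),\qquad\tH_*(X;R)\cong B[s']\otimes R .
\]
Shifting $A$ and $B$ by numbers of the same parity preserves representability. Suspending $X$ adds
$(1,1)$ to $(s,s')$. Taking the smash product with the one-point compactification $S^W$ of a complex
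representation $W$ with $W^G=0$ adds $(0,\dim_\R W)$. Thus finitely many representable pairs can be
represented with a common $(s,s')$. Taking wedges, we see that direct sums of representable pairs are
representable.

\begin{Lemma}
\label{lem:exact}
If $(A;B)$ is representable, there is an orbit with $\HF_*(x;R)\cong A\otimes R$ and
$\HF_*(x^k;R)\cong B\otimes R$.
\end{Lemma}

\begin{proof}
Corollary \ref{cor:germ} gives this up to two shifts of equal parity. For irrational $\theta>0$, the
rotations of $\R^2$ by $\pm2\pi\theta$ have $j$th iterates of index $\pm(2\lfloor j\theta\rfloor+1)$, in
some order. Taking $\theta\in(0,1/k)$ and $\theta\in(1/k,2/k)$ and using (L3), we can change the two
shifts by $\pm(1,1)$ and $\pm(1,3)$. These vectors generate all pairs of integers of equal parity.
\end{proof}

For $e\mid k$, define a $G$-complex $T(e)$ as follows. Set $T(1)=S^0$. For a prime power $p^j$, let
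$T(p^j)$ be the mapping cone of the projection $(\Z_{p^j})_+\to(\Z_{p^{j-1}})_+$, where the subscript
denotes a disjoint base point. In general, let $T(e)$ be the smash product of the $T(p^j)$ over the $r$
prime power factors of $e$. Then $\tH_*(T(e);\Z)$ is free of rank $\dim\Q(\zeta_e)$ and lies in degree
$r$. The fixed point set $T(e)^G$ is $S^0$ if $e$ is square-free, and a point otherwise. So its reduced
Euler characteristic is $(-1)^r\mu(e)$, the supertrace of $g$ on $\Q(\zeta_e)[r]$.

By Lemma \ref{lem:exact}, to prove (c)$\Rightarrow$(a) it suffices to show that every pair satisfying (c)
is representable. There are two cases.

\subsection{The case where $k$ is a power of $p=\charr R$}
We first simplify the representation $E$ in (T), keeping its graded dimension and supertrace. A summand
$\Q(\zeta_{p^j})$ with $j\geq2$ has trace zero and dimension divisible by $p$. Replace it with copies of
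$\Q\oplus\Q(\zeta_p)$. Next, if $\Q(\zeta_p)$ occurs in both an even and an odd degree, replace one copy in
each with the trivial representation $\Q^{p-1}$. The two changes of supertrace cancel.

In the end all copies of $\Q(\zeta_p)$ lie in degrees of one parity. As in \eqref{eq:mult}, there are
$m=|\chi(B)-\chi(A)|/p$ of them. So $E$ has $\rk B-(p-2)m$ irreducible summands, and by (S) this number is
at least $\rk A$. Each summand has supertrace $\pm1$, and these signs add up to $\chi(A)$. We can therefore
assign to each basis element of $A$, of degree $i$, its own summand of sign $(-1)^i$, and divide the
remaining summands into pairs of opposite signs. No such pair contains two copies of $\Q(\zeta_p)$.

Consequently $(A;B)$ is a direct sum of pairs from the left column below. Each is represented, after
suspension, by the complex on the right. Here $G$ acts through $\Z_p$, which acts freely and linearly on
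the odd-dimensional spheres, $*$ is the join, and $S^{-1}=\emptyset$.
\[
\begin{array}{lll}
(\Z[i];\ \Z[j]), & j-i\text{ even}: & S^0,\\[2pt]
(\Z[i];\ \Z^{p-1}[j]), & j-i\text{ odd}: & T(p),\\[2pt]
(0;\ \Z[i]\oplus\Z[j]), & j-i=2l-1>0: & (S^{2l-1})_+,\\[2pt]
(0;\ \Z[i]\oplus\Z^{p-1}[j]), & j-i=2l\geq0: & (S^{2l-1}*\Z_p)_+,\\[2pt]
(0;\ \Z[i]\oplus\Z^{p-1}[j]), & i-j=2l>0: & S^{2l+1}\text{ with one orbit collapsed}.
\end{array}
\]

\subsection{The remaining case}
Now either $R$ is a field and $k$ has a prime divisor $p\neq\charr R$, or $R=\Z$ and $k$ has two prime
divisors $p\neq q$. Accordingly, $P_p$ or $K_{p,q}$ is an $R$-acyclic $G$-complex. With the base point on the
circle, its fixed point set is $S^0\vee S^1$. Thus
\begin{equation}
\label{eq:seed}
(\Z[i]\oplus\Z[i+1];\,0)\text{ is representable for every }i.
\end{equation}

We use a standard extension principle. Let $X$ and $Y$ be $G$-complexes, and let $W$ be a large multiple of the
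sum of all non-trivial characters of $G$. Then every pointed map $X^G\to Y^G$ extends to a $G$-map
$X\to Y\wedge S^W$. Indeed, $(Y\wedge S^W)^G=Y^G$. For a proper subgroup $G'$, the space
$(Y\wedge S^W)^{G'}$ is $(\dim W^{G'}-1)$-connected, and we may assume that $\dim W^{G'}>\dim X$. So the map
extends over the remaining cells, one orbit at a time.

\begin{Lemma}
\label{lem:cancel}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $(A\oplus C;B)$ and $(C;0)$ are representable, then so is $(A;B)$.
\item If $\chi(C)=0$, then $(C;0)$ is representable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Represent the two pairs by $X$ and $Y$, with the same $s$. Extend the projection
$X^G\simeq\MM(A[s])\vee\MM(C[s])\to Y^G$ to a $G$-map $X\to Y\wedge S^W$. The fixed point set of its mapping cone
is homotopy equivalent to $\MM(A[s+1])$. Since $Y\wedge S^W$ is $R$-acyclic, the homology of the cone is
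$B[s'+1]\otimes R$.

(ii) The group $C$ is a sum of groups $\Z[i]\oplus\Z[j]$, with $j-i$ positive and odd, and groups $\Z_m[i]$. For
the former, use induction on $j-i$, starting from \eqref{eq:seed}. To pass from $j$ to $j+2$, add
$\Z[j+1]\oplus\Z[j+2]$ and cancel $\Z[j]\oplus\Z[j+1]$ by (i). For the latter, take an $R$-acyclic $Y$ with
$Y^G=S^2\vee S^3$. Extend the self-map of $Y^G$ with degrees $1$ and $m$ to a $G$-map $Y\to Y\wedge S^W$. Its cone
is $R$-acyclic, with fixed point set homotopy equivalent to $\MM(\Z_m[3])$.
\end{proof}

Let $E$ be as in (T), and let $s$ be large and even. For each summand $\Q(\zeta_e)[i]$ of $E$, take the suspension
of $T(e)$ with homology in degree $i+s$. Take also Moore spaces with the trivial action for the torsion of $B[s]$.
The wedge of all these spaces represents a pair $(A';B)$ in which $\chi(A')$ is the supertrace of $g$ on $E$. Thus
$\chi(A')=\chi(A)$.

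By Lemma \ref{lem:cancel}(ii), the pairs $(A\oplus A'[1];0)$ and $(A'\oplus A'[1];0)$ are representable. Add the
first to $(A';B)$ and cancel the second. This shows that $(A;B)$ is representable, and completes the proof of
(c)$\Rightarrow$(a).

\subsection{From local to filtered homology}
It remains to prove (a)$\Rightarrow$(b). Extend the germ to a Hamiltonian $H$ on the torus $T^{2n}$. After a generic
one-periodic perturbation away from $x$, all $k$-periodic orbits other than $x^k$ are non-degenerate, and so there
are finitely many of them.

Let $\beta$ be a function which equals $1$ near $x$ and whose support meets none of these other orbits. No
$k$-periodic orbit meets the compact set $\operatorname{supp}d\beta$. Hence, for small $c$, adding $c\beta$ to $H$
does not change the set of $k$-periodic orbits, and changes only the action of $x$. Choose $c$ so that the action of
$x^k$ differs from that of all other contractible $k$-periodic orbits. For a short interval $(a,b)$ around the action
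of $x$, the filtered homology of $H$ and of $H^{\natural k}$ is then the local homology of $x$ and of $x^k$; see
\cite[(LF2)]{GG}. This finishes the proof of Theorem \ref{thm:pairs}. \qed

\begin{proof}[Proof of Corollary \ref{cor:die}]
When $k$ is not a prime power, this is Theorem \ref{thm:pairs} with $B=0$. Let $k=p^r$. The Smith inequality forces
$A\otimes\F_p=0$, so $A$ is finite of order prime to $p$. Conversely, for $q$ prime to $p$, the complex $K_{p,q}$ with
the generator $g^q$ represents $(\Z_q[i];0)$ over $\Z$. Take direct sums and apply Lemma \ref{lem:exact}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seq}}
(i) One direction is Corollary \ref{cor:germ}. For the other, let $N$ be an even multiple of the orders of all roots of
unity in the spectrum of $D\varphi$. Let $X$ be the $\Z_N$-complex of Proposition \ref{prop:model}(i). Given $k$, set
$d=\gcd(k,N)$. Then $X_k=X_d$ and $V_k=V_d$, and either $d$ is even or $k$ is odd. Now apply Proposition
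\ref{prop:model}(ii).

(ii) Necessity follows from (i) and the Lefschetz formula for the action of $\Z_k$ on $X_k$. For sufficiency, we need a
$\Z_N$-complex $X$ with $\tH_*(X_d;\Q)\cong A^d$, up to an even shift, for all $d\mid N$. We start from a point and treat
the divisors $d$ in increasing order. At step $d$ we only take double suspensions and attach orbits of cells of type
$\Z_N/\langle g^d\rangle=\Z_d$. This does not spoil the earlier steps.

Let $\Lambda=\Q[\Z_d]$. At the start of step $d$, the supercharacters of $\tH_*(X_d;\Q)$ and $A^d$ agree at $g^j$ for
every proper divisor $j$ of $d$, since both equal $\chi(A^j)$. The representations are rational, so the supercharacters
agree at every element other than the identity. Hence the two virtual representations differ by an integer multiple of
$\Lambda$.

Let $L\subset\tH_i(X_d;\Q)$ be a submodule isomorphic to a summand of $\Lambda$, say $\Lambda\cong L\oplus L'$. Then $L$
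is generated by one element. The rational Hurewicz map of a double suspension is onto, so we may assume that this element
is represented by a map $S^i\to X_d$. Attaching an orbit of $(i+1)$-cells along this map replaces $L[i]$ with $L'[i+1]$
and leaves the rest of the homology unchanged. Repeating this operation, we can:
\begin{itemize}
\item create or remove a copy of $\Lambda$, by taking $L=0$ or $L=\Lambda$;
\item replace $L[i]$ with $L[i+2]$;
\item remove a pair, through $L[i]\oplus L[i+1]\rightsquigarrow\Lambda[i+1]\rightsquigarrow0$;
\item create a pair, through $0\rightsquigarrow\Lambda[i]\rightsquigarrow L[i]\oplus L[i+1]$.
\end{itemize}
Use the first move to make the two virtual representations equal. Use the other three to give each irreducible $L$ the same
total multiplicity as in $A^d$, both in even and in odd degrees. Finally, use the second move to bring the homology to
$A^d[s]$ for a large even $s$. This completes step $d$ and the proof. \qed

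\end{document}
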